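\documentclass[12pt,final,letterpaper]{iopart}
\usepackage{cite}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\op}[2]{|#1\rangle\langle #2|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ain}{a_{\rm in}}
\newcommand{\aout}{a_{\rm out}}
\newcommand{\E}{{\cal E}}

\begin{document}

\title{All-atomic source of single-mode squeezed vacuum with magnetic
pulse-shape control and optimal optical-depth scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that ${}^{87}$Rb atoms driven by a constant pump can
emit pure squeezed vacuum in a single temporal mode, with the shape of that
mode programmed by a magnetic field. The squeezing in decibels is twice the
limit of the existing single-mode atomic source with the same coupling. With
decoherence, the photon number attainable at fixed fidelity grows linearly
with the cooperativity, which is proportional to the optical depth. We prove
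that this scaling is optimal, and that the existing source is limited to a
square-root law.
\end{abstract}

\maketitle

Continuous-variable quantum networks need squeezed light that can be
absorbed by atoms~\cite{hammerer}. The light must be narrow-band, and its
envelope should suit the memory that receives it~\cite{gorshkov,novikova}.
Protocols that count photons ask for more. The pulse should be a pure state
of one temporal mode, with the other modes empty, because a counter cannot
tell which mode a photon came from.

Nonlinear crystals give the strongest squeezing, 15~dB in continuous
operation~\cite{vahlbruch}. Nearly single-mode pulses have been proposed for
integrated resonators~\cite{cui}, and programmable waveforms were recently
demonstrated for heralded states~\cite{tomoda}. Atomic squeezers remain
attractive because their wavelength and bandwidth match those of atomic
memories from the start.

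One of the simplest is based on polarization self-rotation~\cite{matsko}. It
can be pulsed by modulating the pump~\cite{agha}. Horrom, Novikova and
Mikhailov~\cite{horrom} used a magnetic field instead, which keeps the pump
steady for use as a local oscillator, and obtained noise pulses of arbitrary
shape with 2.3~dB of squeezing. Their field works by spoiling the squeezing
of a continuous multimode beam, and has little effect on the antisqueezed
quadrature. The light between pulses is therefore not vacuum, and a pulse is
not a state of one mode.

Atomic spins have since produced 11.5~dB of continuous squeezing, of which
8.5~dB was detected~\cite{baerentsen}. In continuous operation the variance
can fall as the inverse of the optical depth~\cite{sherson}, but the light is
multimode, and the pulses analyzed in~\cite{sherson} lose purity as their
squeezing grows. The work closest to ours is that of Wasilewski \emph{et
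al.}~\cite{wasilewski}, who swapped the state of optically pumped atoms onto
light through unequal Stokes and anti-Stokes scattering. We call this the
direct swap. It gave 3.5~dB in a single temporal mode. Its variance cannot go
below $1/Z$, where $Z$ is set by the atomic polarizability ($Z=6.3$, or
8~dB, in that experiment), and the mode is shaped by modulating the pump. A
stroboscopic version was demonstrated in~\cite{jin}. Finally, one can squeeze
the atoms first and then retrieve their state with a switched control
laser~\cite{poulsen,sevincli}. The light is then no more squeezed than the
atoms. For single-pass spin squeezing limited by photon scattering, the
variance falls only as the inverse square root of the optical
depth~\cite{vasilyev,jin}; multipass schemes have been proposed to improve
on this~\cite{trail}.

In this paper we describe a source that keeps the constant pump and magnetic
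control of~\cite{horrom}. Without decoherence it emits exact vacuum when
idle and, on demand, a pure single-mode squeezed vacuum of prescribed shape
with variance $1/Z^2$. We then solve the problem with decoherence. At
cooperativity $C$ and fixed fidelity, the mean photon number of the pulse can
be proportional to $C$. We show that no linear protocol with one radiating
spin mode has a better scaling, and that the direct swap is limited to order
$\sqrt C$ for every detuning and pump envelope. All results are analytical
statements about the standard linear model of the light--atom interface. We
report no measurements.

Several ingredients are known. Unequal scattering drives atoms into a
squeezed dark state~\cite{parkins,krauter}, and acts as a beam splitter
between two opposite squeezers~\cite{wasilewski,jin}. A phase shift between
opposite squeezers is the principle of the SU(1,1)
interferometer~\cite{yurke}. Larmor precession moves stored coherence out of
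and back into a radiating mode~\cite{matsukevich}. Control waveforms are
found by inverting the equations of motion, as for single
photons~\cite{gorshkov,vasilev}. What we add is a protocol that combines them
so that exactly one optical mode receives the phase shift, together with its
noise analysis and the matching limits.

\section{Proposed arrangement}

A pump with constant photon flux $\Phi$ propagates along $z$ and is polarized
along $y$. The quantum field $a(t)$ is polarized along $x$ and enters in the
vacuum state. The pump is tuned below the $F=1\to F'=1$ transition of the
${}^{87}$Rb D$_1$ line by $\Delta$. It is then below $F=1\to F'=2$ by
$\Delta+\Delta_{\rm hf}$, where $\Delta_{\rm hf}\approx2\pi\times815$~MHz. We
use the basis $\ket x,\ket y,\ket z$ of the $F=1$ level, in which $\ket i$
has zero spin projection on axis $i$. All $N$ atoms are optically pumped into
$\ket x$. We set $\hbar=1$ and define the quadratures of any mode $b$ as
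$X=b+b^\dagger$ and $P=-i(b-b^\dagger)$, so that shot noise corresponds to
unit variance.

On the D$_1$ line the normalized dipole operator is $\sigma_i/\sqrt3$, with
$\sigma_i$ the Pauli matrices of the electron. Its projection on $F=1$ follows
from $\sigma_i\to-F_i/2$, and $F_iF_j=\delta_{ij}-\op ji$. The two-photon
operator through $F'=1$ is thus $F_iF_j/12$, and the sum over both excited
levels is the projection of $\sigma_i\sigma_j/3$. This gives
\begin{equation}
M^{(1)}_{ij}=\frac{\delta_{ij}-\op ji}{12},\qquad
M^{(2)}_{ij}=\frac{\delta_{ij}}4-\frac{\op ij}6+\frac{\op ji}4 .
\end{equation}
After eliminating the excited states, each atom has the Hamiltonian
$-g_0\sum_{ij}E_i^\dagger E_j[M^{(1)}_{ij}/\Delta+
M^{(2)}_{ij}/(\Delta+\Delta_{\rm hf})]$, where $E_x=a$, $E_y=\sqrt\Phi$, and
$g_0$ is a coupling constant. Up to a scalar term this equals
\begin{equation}\label{single}
\alpha\sum_{ij}E_i^\dagger E_j\left(\op ij-\tanh r\,\op ji\right),\qquad
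\tanh r=1-\frac{\Delta_{\rm hf}}{2\Delta},
\end{equation}
with $\alpha=g_0/[6(\Delta+\Delta_{\rm hf})]$ and $\Delta>\Delta_{\rm hf}/2$.
The parameter
\begin{equation}
Z=e^{2r}=4\Delta/\Delta_{\rm hf}-1
\end{equation}
is set by the detuning. For example, $Z=6.3$ at $\Delta=2\pi\times1.49$~GHz.

We use three magnetic fields. The first, $B(t)$, points along $x$. It leaves
$\ket x$ unchanged and rotates $\ket y$ into $\ket z$ at the rate
$\Omega=\mu_BB/2$. The other two are microwave fields detuned from the
ground-state hyperfine transition~\cite{gerbier}, at different frequencies so
that they do not interfere. A microwave field along axis $i$ gives a shift
proportional to $1-F_i^2/4=(3+\op ii)/4$, so it moves only $\ket i$ relative
to the other two states. A constant microwave field along $y$ cancels the
light shift $\alpha(1-\tanh r)\Phi\op yy$ contained in~(\ref{single}). A
pulsed one along $z$ shifts $\ket z$ by $\delta(t)$.

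Weak excitations of the ensemble are described by two bosonic modes,
$b=-iN^{-1/2}\sum\op xy$ and $c=-iN^{-1/2}\sum\op xz$, with sums over atoms.
In terms of
\begin{equation}
\beta=b\cosh r+b^\dagger\sinh r,\qquad \chi=c\cosh r+c^\dagger\sinh r,
\end{equation}
and $\kappa=N\Phi\alpha^2/\cosh^2r$, the Hamiltonian becomes
\begin{equation}\label{ham}
H=i\sqrt\kappa\,(a^\dagger\beta-\beta^\dagger a)
+i\Omega(t)(b^\dagger c-c^\dagger b)+\delta(t)\,c^\dagger c .
\end{equation}
Mode $c$ does not radiate forward, since that would require a $z$-polarized
photon. The protocol rests on the identity
$b^\dagger c-c^\dagger b=\beta^\dagger\chi-\chi^\dagger\beta$. It means that
the field $B$ moves quanta between $\chi$ and $\beta$ but never creates them,
however fast it varies.

As in~\cite{wasilewski}, we assume that the light couples to a single
collective spin mode, and we omit the static birefringence
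$\theta=N\alpha(1-\tanh r)$. This describes a wall-coated cell with motional
averaging when $\theta$ is negligible. It also describes atoms in a broadband
one-sided resonator, where $\theta$ is a constant detuning that a retarder
can remove. The second setting is the appropriate one for very large
cooperativity.

Decoherence is included in the usual way~\cite{hammerer,baerentsen}. Both $b$
and $c$ are damped at a rate $\gamma$ and driven by independent
phase-insensitive white Gaussian noises $f_b$, $f_c$. Each noise quadrature
has spectral density $D\ge\gamma$. For $\delta=0$ the Heisenberg--Langevin
equations are
\begin{eqnarray}
\dot\beta=-\frac{\kappa+\gamma}2\beta+\Omega\chi-\sqrt\kappa\,\ain+f_\beta,
\nonumber\\
\dot\chi=-\frac\gamma2\chi-\Omega\beta+f_\chi,\qquad
\aout=\ain+\sqrt\kappa\,\beta.\label{eom}
\end{eqnarray}
Here $f_\beta=f_b\cosh r+f_b^\dagger\sinh r$, and similarly for $f_\chi$.
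Their $X$ and $P$ quadratures have spectral densities $ZD$ and $D/Z$, and
\begin{equation}\label{heat}
\av{f_\beta^\dagger(t)f_\beta(t')}=\av{f_\chi^\dagger(t)f_\chi(t')}
=h\,\delta(t-t'),\qquad h=\frac{D\cosh2r-\gamma}2 .
\end{equation}
The quality of the interface is measured by the quantum cooperativity
\begin{equation}
C=\kappa\cosh2r/D,
\end{equation}
which is the sum of the Stokes and anti-Stokes rates divided by the
decoherence rate. When photon scattering dominates, $C$ does not depend on
the pump power and is proportional to the resonant optical
depth~\cite{hammerer}.

\section{Single-mode pulse shaping}

A pulse is produced in three steps, with the pump on throughout.

\emph{Idling.} The field is held at a constant value $\Omega_0\ne0$. Without
decoherence, equations~(\ref{eom}) describe a damped passive system with
vacuum input. Both $\beta$ and $\chi$ relax to their vacuum states, and the
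output is vacuum. The physical modes $b$ and $c$ are then squeezed, with
variances $1/Z$ in $X$ and $Z$ in $P$.

\emph{Phase shift.} For a time $t_p$ ending at $t=0$ we set $\Omega=0$ and
apply a microwave pulse of area $\phi=\int\delta\,dt$. Mode $c$ is now
isolated, so the pulse need not be short. The rotation $c\to e^{-i\phi}c$
gives
\begin{equation}\label{kick}
\chi\to(\cos\phi-i\sin\phi\cosh2r)\,\chi+i\sin\phi\sinh2r\,\chi^\dagger .
\end{equation}
This turns the vacuum of $\chi$ into a squeezed vacuum with
$\sin^2\phi\,\sinh^22r$ quanta. For $\phi=\pi/2$ it reads
\begin{equation}\label{kick2}
X_\chi\to ZP_\chi,\qquad P_\chi\to-X_\chi/Z .
\end{equation}

\emph{Release.} Let $u(t)$, $t\ge0$, be the desired envelope. We take it to
be real, normalized, continuous and piecewise smooth, with $u(0)=0$, and we
require
\begin{equation}\label{adm}
u^2(t)<\kappa\,w(t),\qquad
w(t)=\int_t^\infty u^2(t')\,e^{-\gamma(t'-t)}\,dt' .
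\end{equation}
The magnetic field is then given by
\begin{equation}\label{wave}
\Omega(t)=\frac{\dot u+(\kappa-\gamma)u/2}{\sqrt{\kappa w-u^2}} .
\end{equation}

To see that this works, define $\lambda_1=u/\sqrt\kappa$ and
$\lambda_2=\sqrt{w-u^2/\kappa}$. From~(\ref{wave}) and $\dot w=\gamma w-u^2$
we obtain
\begin{equation}\label{lam}
\dot\lambda_1=-\frac{\kappa-\gamma}2\lambda_1+\Omega\lambda_2,\qquad
\dot\lambda_2=\frac\gamma2\lambda_2-\Omega\lambda_1 .
\end{equation}
Combining this with~(\ref{eom}) gives
\[
\frac{d}{dt}(\lambda_1\beta+\lambda_2\chi)
=-u\,\aout+\lambda_1f_\beta+\lambda_2f_\chi .
\]
We integrate over $t>0$, noting that $\lambda_1^2+\lambda_2^2=w\to0$. With
the notation $A_v=\int v^*\aout\,dt$ for the output mode $v$, the result is
\begin{equation}\label{map}
A_u=\sqrt{\eta_1}\,\chi(0)+\int_0^\infty(\lambda_1f_\beta+\lambda_2f_\chi)\,dt,
\qquad \eta_1=\int_0^\infty u^2e^{-\gamma t}dt .
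\end{equation}

For $\gamma=D=0$ this is the operator identity $A_u=\chi(0)$. Any other $A_v$
is a linear combination of the annihilation operators $\chi(0)$, $\beta(0)$
and $\ain(t)$. If $v$ is orthogonal to $u$, then $[A_v,A_u^\dagger]=0$, so
$\chi(0)$ is absent from $A_v$ and the mode is empty. \emph{The output is
therefore a pure squeezed vacuum in the mode $u$, and vacuum in every other
mode.} Because $u$ is real, the pulse has no chirp relative to the pump. Its
squeezing is set by $\phi$, independently of its shape. From now on we take
$\phi=\pi/2$, for which the variances and the mean photon number are
\begin{equation}\label{ideal}
V_\mp=Z^{\mp2},\qquad \bar n=\sinh^22r .
\end{equation}
For $Z=6.3$ this is 16~dB. The atoms end in the idle state, so in this limit
the cycle can be repeated without further preparation.

Condition~(\ref{adm}) is a bandwidth restriction. For $\gamma=0$ it is also
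necessary, apart from the case of equality. Indeed, for any waveform that
empties the atoms, the amplitude remaining in $\beta$ is $u/\sqrt\kappa$,
while the total remaining weight is $w$.

The condition holds for any nonnegative profile smoothed by a filter with
response $e^{-\kappa't/2}$, where $\kappa'<\kappa-\gamma$. In that case
$u(t')\ge u(t)e^{-\kappa'(t'-t)/2}$ for $t'>t$, so that
$w\ge u^2/(\kappa'+\gamma)$. This covers Gaussian, triangular and square
shapes like those of~\cite{horrom}, with edges rounded on the scale
$2/\kappa'$. Shapes with nodes are available as well. Let $u_0$ be any
envelope of finite duration with $q=\max u_0^2/\kappa<1$, and let $\gamma=0$.
Then $\sqrt{1-q}\,u_0$, followed by an admissible pulse of weight $q$,
satisfies~(\ref{adm}), because $w\ge q$ while $u_0$ lasts. Its squared overlap
with $u_0$ is $1-q$, which approaches unity for long pulses.

A convenient short pulse and its waveform are
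\begin{equation}\label{example}
u=\sqrt{\frac{(\kappa-\gamma)^3}2}\;t\,e^{-(\kappa-\gamma)t/2},\qquad
\Omega=\frac\kappa{\sqrt{2(1+\kappa t)}} .
\end{equation}
For this pulse $\eta_1=(1-\gamma/\kappa)^3$ and
$\kappa w-u^2=\kappa\eta_1(1+\kappa t)e^{-(\kappa-\gamma)t}>0$.

\section{Atomic noise and pulse purity}

We now restore decoherence in all three steps. During idling, $\chi$ responds
to $\ain$ with the Laplace transfer function
$\sqrt\kappa\,\Omega_0/(s^2+k_1s+k_0)$, where $k_1=\kappa/2+\gamma$ and
$k_0=\Omega_0^2+\gamma(\kappa+\gamma)/4$. The corresponding impulse response
has squared norm $\kappa\Omega_0^2/(2k_0k_1)$. Since the noise on $c$ is phase
insensitive, the second step is equivalent to free decay for a time $t_p$
followed by~(\ref{kick2}). Just before~(\ref{kick2}), the optical vacuum thus
has in $\chi$ the weight
\begin{equation}
\eta_0=\frac{e^{-\gamma t_p}}
{(1+2\gamma/\kappa)\,[1+\gamma(\kappa+\gamma)/(4\Omega_0^2)]} .
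\end{equation}
The commutator $[\chi,\chi^\dagger]=1$ fixes the weight of the atomic noise as
$1-\eta_0$, so the variances of $P_\chi$ and $X_\chi$ are
$\eta_0+(1-\eta_0)Z^{\mp1}D/\gamma$. We apply~(\ref{kick2}) and
then~(\ref{map}), using $\gamma\int_0^\infty w\,dt=1-\eta_1$. The variances of
the emitted mode are exactly
\begin{equation}\label{var}
V_\mp=\eta\,Z^{\mp2}+(1-\eta)\frac D\gamma\,Z^{\mp1},\qquad
\eta=\eta_0\eta_1 .
\end{equation}
Atomic noise thus reaches the squeezed quadrature attenuated by a factor $Z$.
Let $\bar t$ and $t_{\rm rms}$ be the mean and the standard deviation of the
distribution $u^2(t)$. Then
\begin{equation}\label{times}
1-\eta_1\le\gamma\bar t,\qquad 1-\eta_0\le\gamma t_0,\qquad
t_0=t_p+\frac2\kappa+\frac{\kappa+\gamma}{4\Omega_0^2},
\end{equation}
and so $V_-\le Z^{-2}+\kappa(t_0+\bar t)/C$.

A small variance does not yet make the pulse pure or single-mode. To measure
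both properties, fix a window $[0,T]$ that contains at least 99\% of $u^2$.
Consider the mode $u$ together with all modes in the window that are
orthogonal to it. Undo the target squeezing operation on $u$, and let $\E$ be
the mean number of photons left in these modes. The fidelity $\cal F$ with the
target state is the probability that no photon is left. For Gaussian states of
zero mean,
\begin{equation}\label{fid}
1-\E\le{\cal F}\le(1+\E)^{-1/2} .
\end{equation}
The first bound is Markov's inequality. For the second, take any finite set of
these modes and write its covariance matrix as $\Sigma_0+Y$, where $Y\ge0$ and
$\Sigma_0$ belongs to a pure state, with eigenvalues
$e^{\pm2s_k}$~\cite{weedbrook}. The inverse square of the vacuum probability
is
\begin{eqnarray*}
\det\frac{\Sigma_0+Y+1}2
&\ge&\Big(1+{\rm tr}[(\Sigma_0+1)^{-1}Y]\Big)\prod_k\cosh^2s_k\\
&\ge&1+\sum_k\sinh^2s_k+\frac{{\rm tr}\,Y}4,
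\end{eqnarray*}
where we used $1+e^{2s}\le4\cosh^2s$. The last expression is one plus the mean
photon number. Enlarging the set gives~(\ref{fid}).

There are four contributions to $\E$ for our source.

(i) By~(\ref{var}), the mode $u$ itself contributes
$(Z^2V_-+Z^{-2}V_+-2)/4=(1-\eta)h/\gamma$.

(ii) Equations~(\ref{eom}) are passive, so an atomic quantum yields at most
one photon. The two noise sources therefore put at most $2hT$ photons into
the other modes during the window.

(iii) In the idle state the balance of quanta is
$\kappa\av{\beta^\dagger\beta}+\gamma\av{\beta^\dagger\beta+\chi^\dagger\chi}=2h$.
Hence $\av{\beta^\dagger\beta}\le2h/\kappa$. This remains true during the
phase shift, when $\av{\beta^\dagger\beta}$ relaxes towards
$h/(\kappa+\gamma)$. So $\beta(0)$ contributes at most $2h/\kappa$.

(iv) The mode $\chi(0)$ holds $\eta_0\bar n+(1-\eta_0)h/\gamma$ quanta.
By~(\ref{lam}), $e^{-\gamma t}(\lambda_1,\lambda_2)$ solves the homogeneous
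part of~(\ref{eom}), so these quanta are emitted with the envelope
$G=ue^{-\gamma t}/\sqrt{\eta_1}$. The part of $G$ orthogonal to $u$ has
squared norm $\|G\|^2-\eta_1\le1-\eta_1$. This squared norm also equals the
variance of $e^{-\gamma t}$ under $u^2$, divided by $\eta_1$, and so is at
most $\gamma^2t_{\rm rms}^2/\eta_1$. The contribution is thus at most
$\bar n\gamma^2t_{\rm rms}^2/\eta_1+(1-\eta_0)(1-\eta_1)h/\gamma$.

Terms (iii) and (iv) do not interfere. All response functions are real, so the
cross term is proportional to $\av{X_\beta X_\chi+P_\beta P_\chi}$ at $t=0$.
This vanishes, because $X$ and $P$ quadratures are uncorrelated before the
exchange~(\ref{kick2}).

To add the four terms, put $\epsilon=(\bar n+1)/C=\cosh^2(2r)/C$. Then
$2h\le\kappa\epsilon$, $\gamma\le\kappa\epsilon$ and
$\bar n\gamma^2\le\kappa^2\epsilon^2$. Also, by~(\ref{times}),
$(1-\eta)+(1-\eta_0)(1-\eta_1)=2-\eta_0-\eta_1\le\gamma(t_0+\bar t)$. For
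every admissible shape we obtain
\begin{equation}\label{main}
\E\le\epsilon\left[1+\kappa T+\frac{\kappa(t_0+\bar t)}2\right]
+\frac{(\epsilon\,\kappa t_{\rm rms})^2}{\eta_1} .
\end{equation}
For the pulse~(\ref{example}) we have $\bar t=3/(\kappa-\gamma)$ and
$t_{\rm rms}=\sqrt3/(\kappa-\gamma)$, and we may take
$T=8.5/(\kappa-\gamma)$. We choose $\Omega_0=\kappa$ and $t_p=1/\kappa$. If
$\epsilon\le1/30$, the bracket is below 13 and the last term is below
$0.12\,\epsilon$. Hence
\begin{equation}\label{achieve}
1-{\cal F}\le\E\le14\,\frac{\bar n+1}C\qquad
\mbox{whenever }\bar n+1\le C/30 .
\end{equation}

Table~\ref{tab} gives values of these formulas. Its first row uses the
cooperativity and the ratio $D/\gamma$ reported for hot cesium vapor
in~\cite{baerentsen}. The other rows show what a larger $C$ would allow.

\begin{table}[h]
\caption{\label{tab}Squeezing~(\ref{var}) and bound~(\ref{main}) for the
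pulse~(\ref{example}), with $Z=6.3$, $D=2.8\gamma$, $\Omega_0=\kappa$ and
$t_p=1/\kappa$. Detection losses are not included. At this $Z$ the direct swap
cannot exceed 8.0~dB.}
\begin{center}
\begin{tabular}{rcc}
\hline
$C$ & Squeezing (dB) & Upper bound on $\E$\\
\hline
15 & 7.3 & above 1\\
300 & 14.5 & 0.45\\
3000 & 15.8 & 0.044\\
$\infty$ & 16.0 & 0\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Limits on squeezing}

We first show that the variance $Z^{-2}$ cannot be improved at a given $Z$.
Allow any pump envelope, any number of nonradiating spin modes, and any linear
control that conserves the number of spin excitations, starting from the
optically pumped state. In terms of $\tilde a=a\cosh r-a^\dagger\sinh r$, the
optical coupling in~(\ref{ham}) is
$i\sqrt\kappa(\tilde a^\dagger b-b^\dagger\tilde a)$. The system is then a
passive network whose independent inputs have variance at least $1/Z$ in every
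quadrature. The same bound therefore holds for the atoms and for
$\tilde a_{\rm out}$. Since $X=\sqrt Z\tilde X$ and $P=\tilde P/\sqrt Z$,
every normalized output quadrature has $V\ge Z^{-2}$, which~(\ref{ideal})
attains. Our pulse thus carries twice as many decibels of squeezing as the
atoms ever do.

Since $Z$ can be raised by detuning the pump, the more important comparison is
at equal $C$, with each method free to choose its $Z$. We ask for the largest
$\bar n$ that can be produced with $\E\le1/2$. By~(\ref{fid}), this condition
is necessary for ${\cal F}\ge0.82$. Let the target have $\bar n=\sinh^2s$, and
let $V$ be the actual variance along its squeezed axis. The mode $u$ alone
gives $\E\ge(e^{2s}V-2)/4\ge\bar nV-1/2$, so we need
\begin{equation}\label{need}
V\le1/\bar n .
\end{equation}

Consider any linear protocol in which one spin mode radiates, so that
$\aout=\ain+\mu b+\nu b^\dagger$. The coefficients may depend on time, subject
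to $|\mu|^2+|\nu|^2\le CD$. The atoms may have any quadratic Hamiltonian, any
auxiliary modes, and any initial state independent of the inputs. The fields
$\ain$ and $f_b$ act on the atoms only through the combination
$f_b-\mu^*\ain+\nu\ain^\dagger$. A normalized output quadrature therefore has
the form
\[
A_v+A_v^\dagger=\int\left[v^*\ain+\lambda^*(f_b-\mu^*\ain+\nu\ain^\dagger)
+{\rm h.c.}\right]dt+\ldots
\]
for some function $\lambda(t)$, where the omitted terms are independent of
those shown. Put $y=v-\mu\lambda+\nu\lambda^*$. The variance obeys
$V\ge\int(|y|^2+D|\lambda|^2)\,dt$. Moreover,
\[
|v|\le|y|+\sqrt{2CD}\,|\lambda|\le\sqrt{1+2C}\,\sqrt{|y|^2+D|\lambda|^2} .
\]
Squaring and integrating gives $V\ge1/(1+2C)$, a time-dependent counterpart of
the stationary limit in~\cite{baerentsen}. With~(\ref{need}),
\begin{equation}\label{upper}
\bar n\le2C+1 .
\end{equation}
Equation~(\ref{achieve}) reaches $\bar n=C/30-1$ with $\E<1/2$, so our source
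is optimal up to a constant factor.

The direct swap does not reach this scaling. Each of its sideband modes
obeys~(\ref{eom}) with $\Omega=0$, starting from the vacuum of
$b$~\cite{wasilewski}. We allow any $Z$, any pump envelope, and any real mode
$u$ within the pump pulse, with $\gamma$ and $D$ proportional to the pump
power. Using $\int\kappa\,dt$ as the time variable makes all rates constant,
with $\kappa=1$. Let $g=(1+\gamma)/2$. For a real normalized mode $v$ define
$\lambda(t)=\int_t^\infty e^{-g(t'-t)}v(t')\,dt'$, so that
$v=g\lambda-\dot\lambda$. Then
\begin{equation}\label{swap}
A_v=\lambda(0)\beta(0)+\int(v-\lambda)\,\ain\,dt+\int\lambda f_\beta\,dt,
\end{equation}
and the commutator gives
$\lambda(0)^2+\|v-\lambda\|^2+\gamma\|\lambda\|^2=1$.

For $v=u$, the smallest variance is
$\|u-\lambda\|^2+[\lambda(0)^2+D\|\lambda\|^2]/Z$. This is at least $1/Z$ and
at least $\|u-\lambda\|^2$. Suppose that $\E\le1/2$ and $\bar n\ge16$.
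Then~(\ref{need}) requires
\[
Z\ge\bar n,\qquad \|u-\lambda\|\le1/4 .
\]
Since $\|\lambda\|\le1/g$, it follows that $g\le4/3$. The window cannot be
short either. With $R(t)=\int_t^\infty u^2dt'$, the Cauchy--Schwarz inequality
gives $\lambda^2\le R$, and so $-\dot R=u^2\le2R+2(u-\lambda)^2$. Integration
yields $0.01\ge R(T)\ge e^{-2T}-1/8$, and hence $T>1$.

Now take $\lambda_k=\sin(\pi kt/T)$ on $[0,T]$ and zero afterwards. The modes
$v_k=g\lambda_k-\dot\lambda_k$ lie in the window and are mutually orthogonal.
By~(\ref{heat}) and~(\ref{swap}), their matrix
$\av{A_{v_j}^\dagger A_{v_k}}$ is diagonal, and after normalization they hold
$h/(g^2+\pi^2k^2/T^2)$ photons. Restricting to modes orthogonal to $u$ removes
at most the largest of these numbers, so
\begin{equation}\label{stray}
\E\ge\sum_{k\ge2}\frac h{g^2+\pi^2k^2/T^2} .
\end{equation}
For $g\le4/3$ and $T>1$ the sum is at least $h(\pi^2/6-1)/(\pi^2+4/9)>h/16$.
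Finally, $\gamma\le D=\cosh2r/C$ and $\cosh2r\ge Z/2$ imply
$h\ge Z(Z-2)/(8C)\ge7\bar n^2/(64C)$. Thus $\E\ge\bar n^2/(150\,C)$, and the
direct swap can meet $\E\le1/2$ only if
\begin{equation}\label{old}
\bar n\le\max(16,\,9\sqrt C) .
\end{equation}
The reason is that noise creates photons at a rate $h\sim\kappa Z^2/C$ in both
methods. The direct swap needs $Z\sim\bar n$, whereas ours needs only
$Z\sim\sqrt{\bar n}$.

The constants in~(\ref{old}) are crude, and the advantage appears well before
they suggest. Inequality~(\ref{stray}) holds for any $g$ and $T$. To aim at the
16~dB state of Table~\ref{tab}, the direct swap uses $Z=39.7$, and its natural
exponential pulse has $T=4.6$. For $C=3000$ and $D=2.8\gamma$,
(\ref{stray}) then gives $\E\ge0.08$, compared with $\E\le0.044$ for our
source.

These results have practical limits. Nearly pure pulses of strong squeezing
need a cooperativity far above the value of 15 reported
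in~\cite{baerentsen}. Pulses cannot be much shorter than $1/\kappa$, which was
a few milliseconds in the coated cells of~\cite{wasilewski}, so we claim no
gain in speed over~\cite{horrom}. The pulse is centered on the pump frequency
and is therefore exposed to low-frequency magnetic noise along $y$ and $z$.
The model also leaves out optical losses, incomplete motional averaging,
depletion of $\ket x$, and collective Raman scattering into $F=2$. All of
these would have to be controlled in an experiment.

\section{Conclusion}

We have shown that a constantly pumped ensemble of spin-1 atoms can act as an
on-demand source of single-mode squeezed vacuum. A microwave phase shift of the
nonradiating spin mode sets the amount of squeezing, and the magnetic
waveform~(\ref{wave}) sets the envelope. The pump stays available as a steady
local oscillator, and the pulse has no chirp. Without decoherence the state is
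pure and its variance is $Z^{-2}$, the lowest that excitation-conserving
control allows. With decoherence, the photon number at fixed fidelity grows
linearly with the cooperativity, which is the best possible scaling for one
radiating spin mode. At large optical depth this doubles, to leading order,
the squeezing in decibels available from the direct swap.

\end{document}
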